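\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf\Large A short proof of the tight clique bound for critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Ma proved that a $k$-critical graph on $n>k$ vertices has at most $n-k+3$ cliques of size $k-1$.
We give a short, self-contained proof.
If a vertex of degree $d$ has a non-neighbor, then at most $n-d$ of these cliques avoid it and at most $d-k+3$ contain it.
The argument also recovers Wang's description of the extremal graphs.
\end{abstract}

\section{Introduction}
A graph is {\it $k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable.
We write $t_{k-1}(G)$ for the number of cliques of size $k-1$ in a graph $G$.

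Gallai conjectured that $t_{k-1}(G)\le n$ whenever $G$ is $k$-critical and has $n$ vertices (see \cite[Section~5.9]{JT95}).
Stiebitz~\cite{S87} brought linear algebra to the problem and settled the case $k=4$, and Abbott and Zhou~\cite{AZ92} settled all the remaining cases.
They asked whether the bound drops to $n-k+3$ once $G\not\cong K_k$.
No smaller bound holds in general.
Indeed, let $W(\ell,s)$ be the join of a cycle $C_\ell$ and a clique $K_s$, with $W(\ell,0)=C_\ell$.
For odd $\ell\ge5$, the graph $W(\ell,k-3)$ is $k$-critical and has one clique of size $k-1$ for each of the $\ell=n-k+3$ edges of its cycle.
After work of Su (see \cite{Su95}) on small $k$, and the general estimate $t_{k-1}(G)<n-3k/5+2$ of K\'ezdy and Snevily~\cite{KS97}, the question was answered by Gao and Ma.

\begin{thm}[Gao and Ma~\cite{GM23}]\label{main}
If $G$ is a $k$-critical graph on $n$ vertices and $n>k\ge3$, then $t_{k-1}(G)\le n-k+3$.
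\end{thm}

Their proof is a parity analysis over $GF(2)$, and it relies on earlier results from each of \cite{S87,AZ92,KS97}.
Recently Wang~\cite{W26} found a second proof, which extends to subfamilies of cliques and determines the extremal graphs.

\begin{thm}[Wang~\cite{W26}]\label{equality}
Equality holds in Theorem~\ref{main} if and only if $n-k+3$ is odd and $G\cong W(n-k+3,k-3)$.
\end{thm}

Wang first shows that the incidence vectors of the cliques are linearly independent over $\mathbb{Q}$.
Assuming that the bound is reached, he then produces, for each clique, a combination of incidence vectors supported on that clique, and deduces that the clique has two vertices of degree $k-1$.
He bounds the number of cliques through such a vertex and finishes by double counting.
Graphs containing some $W(\ell,k-3)$ are handled separately, by a lemma of Stiebitz.

In this note we give a simpler proof of Theorem~\ref{main}.
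We keep the first step of Wang's argument, proved here in a dual form, and replace everything after it by one observation: the cliques that avoid a fixed vertex and the cliques that contain it can be counted separately, and the degree of the vertex cancels in the sum.
The proof is direct, has no exceptional graphs, and quotes no earlier result.
Together with Brooks' theorem, it also gives Theorem~\ref{equality}.

\section{The proof}
Let $G$ be a $k$-critical graph on $n>k\ge3$ vertices.
From now on, a {\it clique} means a set of exactly $k-1$ pairwise adjacent vertices of $G$.
Given a family $\F$ of cliques, let $\mathbb{R}^{\F}$ be the space of real functions on $\F$, which has dimension $|\F|$.
For each vertex $u$, define $x_u\in\mathbb{R}^{\F}$ by $x_u(T)=1$ if $u\in T$ and $x_u(T)=0$ otherwise.
We write $1$ for the constant function.

For each edge $uw$, fix a proper $(k-1)$-coloring of $G-uw$.
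Since $G$ is not $(k-1)$-colorable, $u$ and $w$ lie in the same color class, which we call $C_{uw}$.
Note that $w$ is the only neighbor of $u$ in $C_{uw}$.
Hence a clique containing both $u$ and $w$ meets $C_{uw}$ in exactly these two vertices.
Any other clique is properly colored, so it uses each of the $k-1$ colors once and meets $C_{uw}$ in exactly one vertex.
Therefore, on any family of cliques,
\begin{equation}\label{equ:edge}
\sum_{z\in C_{uw}}x_z=1+x_ux_w .
\end{equation}

This identity is property $(\star)$ in \cite{GM23}, and it is also the starting point of \cite{W26}.
The following lemma is the dual form of Wang's independence statement \cite{W26}, whose ancestor over $GF(2)$ is due to Abbott and Zhou~\cite{AZ92}.

\begin{lem}\label{lem:span}
For every family $\F$ of cliques, the functions $1$ and $x_u$, $u\in V(G)$, span $\mathbb{R}^{\F}$.
\end{lem}

\begin{proof}
Let $L$ be their span.
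The product $x_ux_w$ equals $x_u$ if $u=w$, lies in $L$ by \eqref{equ:edge} if $uw$ is an edge, and is $0$ otherwise.
So $L$ is closed under multiplication.
Thus for each $T\in\F$ it contains $\prod_{u\in T}x_u$, which is $1$ at $T$ and $0$ at every other member of $\F$.
These products form a basis of $\mathbb{R}^{\F}$.
\end{proof}

To bound $|\F|$, it is now enough to discard redundant functions from this spanning list and count those that remain.

\medskip

{\noindent\bf Proof of Theorem~\ref{main}.}
As $n>k$, the graph $G$ is not complete.
Let $v$ be any vertex whose set of non-neighbors $Z=V(G)\setminus(N(v)\cup\{v\})$ is nonempty, and let $d=|N(v)|$.
We have $d\ge k-1$, or else a $(k-1)$-coloring of $G-v$ would extend to $G$.
Let $\F_0$ be the family of cliques avoiding $v$, and $\F_1$ the family of cliques containing $v$.

\medskip

\noindent\textbf{Claim 1.} $|\F_0|\le n-d$.

\begin{proof}
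On $\F_0$ we have $x_v=0$.
So for each $w\in N(v)$, identity \eqref{equ:edge} for the edge $vw$ reads
\begin{equation}\label{equ:neighbor}
x_w=1-\sum_{z\in C_{vw}\setminus\{v,w\}}x_z ,
\end{equation}
and every $z$ in this sum belongs to $Z$.
By Lemma~\ref{lem:span}, the $1+|Z|=n-d$ functions $1$ and $x_z$, $z\in Z$, therefore span $\mathbb{R}^{\F_0}$.
\end{proof}

\noindent\textbf{Claim 2.} $|\F_1|\le d-k+3$.

\begin{proof}
The graph $G-Z$ is $(k-1)$-colorable, so $N(v)$ is $(k-2)$-colorable.
As $d\ge k-2$, we can partition $N(v)$ into $k-2$ nonempty independent sets $D_1,\dots,D_{k-2}$.
A clique in $\F_1$ consists of $v$ and one vertex from each $D_i$.
So on $\F_1$ we have
$$x_v=1,\qquad x_z=0\ \ (z\in Z),\qquad \sum_{w\in D_i}x_w=1\ \ (1\le i\le k-2).$$
From the list in Lemma~\ref{lem:span} we may thus discard $x_v$, all $x_z$ with $z\in Z$, and one $x_w$ from each $D_i$.
The remaining $1+d-(k-2)$ functions span $\mathbb{R}^{\F_1}$.
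\end{proof}

Adding the two claims gives $t_{k-1}(G)=|\F_0|+|\F_1|\le n-k+3$.\qed

\medskip

The extremal graphs can be read off from the proof of Claim~1.
For this we use Brooks' theorem~\cite{B41}: a connected graph whose chromatic number exceeds its maximum degree is a complete graph or an odd cycle.

\medskip

{\noindent\bf Proof of Theorem~\ref{equality}.}
The cliques of $W(n-k+3,k-3)$ were counted in Section~1.
Conversely, suppose that $t_{k-1}(G)=n-k+3$, and let $v$ be any vertex with a non-neighbor.
In the notation above, Claim~1 must be tight, so the functions $1$ and $x_z$, $z\in Z$, form a basis of $\mathbb{R}^{\F_0}$.
Expand $\sum_{u\in V(G)}x_u$ in this basis.
By \eqref{equ:neighbor}, the coefficient of $1$ is $d$.
But the sum is the constant function $k-1$, so $d=k-1$.

Thus every vertex of $G$ has degree $n-1$ or $k-1$.
Let $s$ be the number of vertices of degree $n-1$, and let $H$ be the graph obtained by deleting them.
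Then $G$ is the join of $K_s$ and $H$, where $H$ is $(k-s-1)$-regular, has chromatic number $k-s$, and is not complete.
Moreover $H$ is connected, since otherwise $K_s$ and a suitable component of $H$ would form a proper subgraph of $G$ with chromatic number $k$.
By Brooks' theorem, $H$ is an odd cycle.
Hence $s=k-3$ and $G\cong W(n-k+3,k-3)$ with $n-k+3$ odd.\qed

\medskip

Su conjectured that a non-complete $k$-critical graph always has an edge lying in at most one clique of size $k-1$ (see the closing discussion in \cite{GM23}).
This would imply Theorem~\ref{main}, and the argument above does not settle it.

\end{document}
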